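\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lem}[tho]{Lemma}
\newtheorem{pro}[tho]{Proposition}
\newtheorem{cor}[tho]{Corollary}
\newtheorem{hyp}[tho]{Assumption}
\newtheorem{rem}[tho]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Convergence in density under H\"ormander's condition]{Convergence in Density of the Splitting AVF Scheme under H\"ormander's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of the splitting averaged vector field (AVF) scheme for the stochastic Langevin equation with a noise matrix of arbitrary rank. Suppose that the force is polynomial in the directions that the noise does not drive. We prove that the numerical density and its derivatives converge uniformly with order one, without any smoothing of the scheme, if and only if the exact solution has a density. This happens exactly when H\"ormander's condition holds at the initial point. The main step shows that the discrete Malliavin determinant has uniformly bounded negative moments up to an order proportional to the number of steps, and this linear range is optimal. The algebraic hypothesis cannot be dropped: we construct a strongly convex potential with bounded derivatives of order at least two, satisfying the uniform H\"ormander condition, for which the scheme has no bounded density for any number of steps.
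\end{abstract}

\maketitle

\section{Introduction}

H\"ormander's bracket condition gives a diffusion a smooth density, but it says much less about a time discretization. Density approximations under this condition therefore smooth the scheme with a small Gaussian kernel. Bally and Talay \cite{BT} do so for the Euler scheme under a uniform H\"ormander condition, and Hu and Watanabe \cite{HW} for It\^o--Taylor schemes. Rey \cite{Rey} treats general Markov chains under H\"ormander's condition at the initial point, and also obtains order one in total variation for the unsmoothed chain. For the density of the scheme itself, the uniform error bounds known to us require ellipticity \cite{Guy}, or a noise that reaches every direction after one bracket with the drift \cite{KMM,CHS,DLJS}.

We consider the stochastic Langevin equation for $X=(P,Q)\in\R^{2m}$,
\begin{equation}\label{SDE}
\mathrm dP=-\nabla F(Q)\ud t-vP\ud t+\sigma\ud W_t,\qquad \mathrm dQ=P\ud t,\qquad t\in[0,T].
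\end{equation}
Here $v>0$, $\sigma=[\sigma_1,\dots,\sigma_d]\ne0$ is an $m\times d$ matrix, $W$ is a $d$-dimensional Brownian motion and $X(0)$ is deterministic. Put $h=T/N$, $t_n=nh$ and $g(Q,Q')=\int_0^1\nabla F((1-\tau)Q+\tau Q')\ud\tau$. The splitting AVF scheme of Cui, Hong and Sheng \cite{CHS} starts at $X_0=X(0)$ and reads
\begin{equation}\label{AVF}
\left\{\begin{aligned}
Q_{n+1}&=Q_n+hP_n-\tfrac{h^2}{2}g(Q_n,Q_{n+1}),\\
P_{n+1}&=e^{-vh}\big(P_n-hg(Q_n,Q_{n+1})\big)+\int_{t_n}^{t_{n+1}}e^{-v(t_{n+1}-t)}\sigma\ud W_t .
\end{aligned}\right.
\end{equation}
Their main result \cite[Theorem 1.2]{CHS} is the following estimate for Donsker's delta functions: for $1/p+1/q=1$, $\alpha>\beta+2m/q+1$ and small $h$,
\begin{equation}\label{main}
\sup_{y\in\R^{2m}}\big\|(1-\Delta)^{\beta/2}\delta_y\circ X_N-(1-\Delta)^{\beta/2}\delta_y\circ X(T)\big\|_{-\alpha,p}\le Ch .
\end{equation}
They assume that $\sigma$ has rank $m$ and that $F$ is comparable at infinity to $\sum_i|y_i|^{2l_i}$, with a Hessian of lower order. First-order convergence in density was recently extended to a generalized Langevin equation in which every variable but the position is driven \cite{DLJS}. Jin \cite{Jin} proved existence and positivity of the density for an explicit scheme, again with noise of full rank.

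The rank condition excludes an oscillator chain driven at one end, and even the second test equation of \cite[Section 7]{CHS}. This leads to two questions.

(i) \emph{For which noise matrices does \eqref{main} hold?}

(ii) \emph{Is a bracket condition sufficient by itself?}

We answer (i) under two assumptions stated in Section \ref{S2}. Assumption \ref{A1} is a growth condition, weaker than that of \cite{CHS}. Assumption \ref{A2} asks that the component of $\nabla F$ orthogonal to the range of $\sigma$ be polynomial, and is void when $\sigma$ has rank $m$. Both hold, for every $\sigma$, if $F$ is a polynomial such that $F$ and $\nabla^2F$ are bounded below.

\begin{tho}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold.

{\rm(a)} Suppose that H\"ormander's condition holds at $X(0)$. Let $1<p<\infty$, $1/p+1/q=1$ and $\alpha_0>2m/q+1$. There is a constant $c_1$ such that, for all $\beta\ge0$, $\alpha\ge\beta+\alpha_0$ and $N\ge c_1(1+\beta)$, both terms in \eqref{main} are well defined, and \eqref{main} holds with $C$ independent of $N$.

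{\rm(b)} If H\"ormander's condition fails at $X(0)$, the law of $X(T)$ is singular with respect to Lebesgue measure.
\end{tho}

Theorem \ref{T1} contains \cite[Theorem 1.2]{CHS} and covers every case in its class in which there is a density to approximate. Part (b) is a consequence of Nagano's theorem. The substance of part (a) is the following bound for the Malliavin matrix $\gamma_N$ of $X_N$.

\begin{tho}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, together with H\"ormander's condition at $X(0)$. There is a constant $c_0$ such that
\[
\sup_{N\ge c_0s}\E\big[(\det\gamma_N)^{-s}\big]<\infty\qquad\text{for every }s\ge1 .
\]
\end{tho}

The constants $c_0$ and $c_1$ are not explicit, but the linear thresholds in $s$ and $\beta$ are optimal (Proposition \ref{sharp}). In particular, $X_N$ may be degenerate in Malliavin's sense for every $N$, so the route of \cite{CHS} through moments of all orders is not available.

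The answer to (ii) is negative, even under the uniform condition used in \cite{BT}.

\begin{tho}\label{T3}
Let $m=2$, $d=1$, $\sigma=(1,0)^\top$, $T=1$, $X(0)=0$ and $v>0$. There is a smooth strongly convex $F$, with bounded derivatives of every order at least two, such that $X_N$ has no density in $L^r(\R^4)$ for any $N\ge1$ and any $r>1$. It can be chosen with either of the following properties:

{\rm(a)} $F$ is real analytic and H\"ormander's condition holds at every point;

{\rm(b)} the uniform H\"ormander condition holds.
\end{tho}

The difficulty in Theorem \ref{T2} lies in the very rare event on which the scheme is far from the diffusion. Smoothing and total variation estimates can discard this event, but a uniform density estimate cannot. We treat it algebraically in three steps.
\begin{itemize}
\item A change of variables absorbs the non-polynomial part of the force into the noise.
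\item The states from which the scheme is degenerate form a Nash set, which the scheme never enters from outside.
\item Each block of a fixed number of steps then contributes a fixed power to the small ball probability of $\det\gamma_N$, and these contributions multiply.
\end{itemize}
Accessibility of invertible discrete-time systems is studied in \cite{AS}, and Noetherian chains are used in \cite{SPBK} to decide it in finitely many steps. The passage from a bound polynomial in $1/h$ to a uniform one is an idea of Hu and Watanabe \cite{HW}, also used in \cite{CHS}.

Section \ref{S2} collects the tools and assumptions. Sections \ref{S3} and \ref{S4} treat the equation and the scheme, and Section \ref{S5} proves strong convergence in all Malliavin--Sobolev norms. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S6}. Section \ref{S7} contains examples and the proof of Theorem \ref{T3}.

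\section{Preliminaries}\label{S2}

Outside Section \ref{S7}, positive constants $C,c$ and exponents $\nu$ may change from line to line but do not depend on $h$.

\subsection{Malliavin calculus on the Wiener space}
We follow \cite{Nua}. Let $D$ be the Malliavin derivative and $\mathcal L$ the Ornstein--Uhlenbeck operator. For real $\alpha$ and $1<p<\infty$, the space $\DD^{\alpha,p}$ has norm $\|G\|_{\alpha,p}=\|(I-\mathcal L)^{\alpha/2}G\|_{L^p}$ and dual $\DD^{-\alpha,q}$. For integer $\alpha\ge0$ this norm is equivalent to $\sum_{l\le\alpha}\|D^lG\|_{L^p}$. We set $\DD^\infty=\bigcap_{\alpha,p}\DD^{\alpha,p}$. The moment inequality for fractional powers \cite[Section 6.6]{Haa} gives
\begin{equation}\label{mom}
\|G\|_{-\alpha,p}\le C\|G\|_{L^p}^{1-\alpha/k}\|G\|_{-k,p}^{\alpha/k},\qquad 0<\alpha<k .
\end{equation}

\subsection{Regularity of probability laws}
Let $H\in\DD^\infty(\R^{2m})$ have Malliavin matrix $\gamma_H$, and let $\phi_\varrho$ be the centered Gaussian density with covariance $\varrho^2I$. We call
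\begin{equation}\label{don}
(1-\Delta)^{\beta/2}\delta_y\circ H:=\lim_{\varrho\to0}\big[(1-\Delta)^{\beta/2}\phi_\varrho\big](H-y)
\end{equation}
well defined in $\DD^{-\alpha,p}$ if the limit exists there uniformly in $y$. It is then bounded in $y$. For non-degenerate $H$ this is Watanabe's pull-back. We need a version of the estimates of \cite{Wat,HW} that uses only finitely many negative moments.

\begin{lem}\label{Ldon}
Let $p,\alpha_0$ be as in Theorem \ref{T1}. There is $c_2=c_2(m,p,\alpha_0)\ge1$ with the following property. Let $\beta\ge0$, $\alpha\ge\beta+\alpha_0$, and let $\mathcal F$ be a bounded subset of $\DD^\infty(\R^{2m})$ on which $\E[(\det\gamma_H)^{-c_2(1+\beta)}]$ is bounded. Then \eqref{don} is well defined for $H\in\mathcal F$, and there are $C,k',p'$ such that for $H,H'\in\mathcal F$,
\[
\sup_y\big\|(1-\Delta)^{\beta/2}\delta_y\circ H-(1-\Delta)^{\beta/2}\delta_y\circ H'\big\|_{-\alpha,p}\le C\|H-H'\|_{k',p'} .
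\]
\end{lem}

\begin{proof}
We may assume $\alpha_0\le2m+2$ and $\alpha=\beta+\alpha_0$. Fix $r>p$ with $a:=2m(1-1/r)<\alpha_0-1$, and define $t,r_1$ by $1/p=1/r+2/t=1/r_1+1/t$. Let $k$ be the least even integer above $\beta+2m+2$. Choose $c_2$ so that $c_2(1+\beta)\ge2t(2k+1)$ for all $\beta$. Put $\varepsilon=\|H-H'\|_{k',p'}$ with $k',p'$ large.

For $f\in C_b^\infty$, $G\in\DD^\infty$ and a multi-index $|\mu|\le k$, integration by parts \cite[Proposition 2.1.4]{Nua} gives
\begin{equation}\label{ibp}
\E[G\,\partial^\mu f(H)]=\sum_{l\le|\mu|}\E\Big[f(H)\big\langle(\det\gamma_H)^{-2|\mu|}R_{\mu,l}(H),D^lG\big\rangle\Big],
\end{equation}
where the $R_{\mu,l}$ are universal polynomial expressions in the Malliavin derivatives of $H$ and $\mathcal LH$. The usual proof applies to $\chi(n\det\gamma_H)G$, with $\chi$ smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Dominated convergence as $n\to\infty$ then gives \eqref{ibp}, using only the negative moment of order $3k+1$.

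By H\"older's inequality the weights $(\det\gamma_H)^{-2|\mu|}R_{\mu,l}(H)$ are bounded in $L^t$, and those of $H$ and $H'$ differ by $O(\varepsilon)$ in $L^t$. Taking $G=1$ and $\mu=(1,\dots,1)$ shows that the elements of $\mathcal F$ have uniformly bounded densities. By duality, if $u=(1-\Delta)^{k/2}f$, then
\begin{equation}\label{dual}
\begin{aligned}
\|u(H)\|_{-k,p}&\le C\|f(H)\|_{L^{r_1}},\\
\|u(H)-u(H')\|_{-k,p}&\le C\|f(H)-f(H')\|_{L^{r_1}}+C\varepsilon\|f(H')\|_{L^{r_1}} .
\end{aligned}
\end{equation}

Let $(\chi_j)_{j\ge0}$ be a dyadic partition of unity. For $b\in\{\beta,\beta-k\}$ and $\varrho\in[0,1]$, let $f_j^b$ have Fourier transform $\chi_j(\zeta)(1+|\zeta|^2)^{b/2}e^{-\varrho^2|\zeta|^2/2}$. The functions $2^{-j(b+2m)}f_j^b(2^{-j}\cdot)$ form a bounded set in Schwartz space. With $w_j(x)=(1+2^j|x|)^{-2m-1}$, it follows that
\[
|f_j^b|\le C2^{j(b+2m)}w_j,\qquad |f^b_j(x)-f^b_j(x')|\le C2^{j(b+2m+1)}|x-x'|\,(w_j(x)+w_j(x')).
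\]
Since $\|w_j(H-y)\|_{L^r}\le C2^{-2mj/r}$, we obtain
\[
\|f^b_j(H-y)\|_{L^{r_1}}\le C2^{j(b+a)},\qquad\|f^b_j(H-y)-f^b_j(H'-y)\|_{L^{r_1}}\le C\varepsilon2^{j(b+a+1)} .
\]
Use these bounds directly for $b=\beta$, and through \eqref{dual} for $b=\beta-k$. Then \eqref{mom} gives, uniformly in $y$ and $\varrho$,
\[
\|f^\beta_j(H-y)\|_{-\alpha,p}\le C2^{j(a-\alpha_0)},\qquad\|f^\beta_j(H-y)-f^\beta_j(H'-y)\|_{-\alpha,p}\le C\varepsilon2^{j(a+1-\alpha_0)} .
\]
Both bounds are summable. For $\varrho>0$ we have $\sum_jf_j^\beta=(1-\Delta)^{\beta/2}\phi_\varrho$, and each $f_j^\beta$ converges uniformly as $\varrho\to0$. The lemma follows.
\end{proof}

\subsection{Nash functions and sublevel sets}
A Nash function is a real analytic function with semialgebraic graph. This class is stable under sums, products, derivatives, composition and inversion of diffeomorphisms. We use two facts from \cite[Theorem 8.7.18 and Proposition 2.6.2]{BCR}.
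\begin{itemize}
\item[(N1)] The ring of Nash functions on a product of open intervals is Noetherian. Hence a decreasing sequence of zero sets of families of Nash functions is eventually constant.
\item[(N2)] A continuous semialgebraic function on a closed semialgebraic subset of $\R^n$ has at most polynomial growth.
\end{itemize}

\begin{lem}\label{Lsub}
Let $\kappa\ge1$, $A\ge R\ge1$ and $f\in C^\infty(\R^n)$. Suppose that on $\{|w|\le R+1\}$ we have $\max_{|\mu|\le\kappa+1}|\partial^\mu f|\le A$ and $\max_{|\mu|\le\kappa}|\partial^\mu f|\ge1/A$. Then
\[
\Leb\{|w|\le R:\ |f(w)|\le\varepsilon\}\le C(n,\kappa)A^{3n+1}\varepsilon^{1/\kappa}\qquad(\varepsilon>0).
\]
\end{lem}

\begin{proof}
Cover $\{|w|\le R\}$ by $CA^{3n}$ balls of radius $cA^{-2}$. On each ball there are $j\le\kappa$ and a unit vector $e$ with $|\partial_e^jf|\ge c'/A$ throughout. The claim is trivial if $A\varepsilon\ge c'$. Otherwise the balls with $j=0$ do not meet the sublevel set. On the other balls, apply along lines parallel to $e$ the classical estimate \cite{CCW}: if $|\varphi^{(j)}|\ge\lambda$ on an interval, then $|\varphi|\le\varepsilon$ on a subset of length at most $C_j(\varepsilon/\lambda)^{1/j}$. Each ball contributes at most $C(A\varepsilon)^{1/\kappa}$.
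\end{proof}

\subsection{Main assumptions}
Let $\Pi$ be the orthogonal projection onto the range of $\sigma$, and let $E=\operatorname{Ran}\sigma\times\{0\}\subset\R^{2m}$.

\begin{hyp}\label{A1}
The function $F$ is smooth and bounded below (we normalize $F\ge0$), all its derivatives have polynomial growth, $\nabla^2F\ge-KI$ for some $K\ge0$, and
\[
\|\nabla^2F(y)\|=o\big((F(y)+|y|^2)^2\big)\qquad\text{as }|y|\to\infty .
\]
\end{hyp}

\begin{hyp}\label{A2}
The map $(I-\Pi)\nabla F$ is polynomial.
\end{hyp}

The lower bounds on $F$ and $\nabla^2F$ are standing assumptions in \cite{CHS}; the second makes \eqref{AVF} uniquely solvable. The growth assumption there gives $\|\nabla^2F\|\le C(1+F)$, so Assumption \ref{A1} is weaker.

\begin{rem}\rm
For polynomial $F$ the last condition in Assumption \ref{A1} is automatic. The polynomial $f=F+K|y|^2/2$ is convex and nonnegative, so $0\le f(ty)\le f(0)+f(y)$ for $t\in[0,1]$. Equivalence of norms on polynomials of bounded degree gives $f(2y)\le C(1+f(y))$. Hence $0\le f(y+u)\le\frac12(f(2y)+f(2u))\le C(1+f(y))$ for $|u|\le1$. Equivalence of norms, now in $u$, gives $\|\nabla^2f(y)\|\le C(1+f(y))$.
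\end{rem}

Put $A_0(x)=(-\nabla F(Q)-vP,P)$ and $A_k=(\sigma_k,0)$. Let $\mathcal V_0=\{A_1,\dots,A_d\}$ and
\[
\mathcal V_{j+1}=\mathcal V_j\cup\{[A_k,B]:0\le k\le d,\ B\in\mathcal V_j\}.
\]
\emph{H\"ormander's condition at $x$} means that $\bigcup_j\mathcal V_j$ spans $\R^{2m}$ at $x$. The \emph{uniform} condition means that, for some $j$ and $c>0$, $\sum_{B\in\mathcal V_j}\langle B(x),\eta\rangle^2\ge c|\eta|^2$ for all $x,\eta$.

The real linear span $\mathcal V$ of $\bigcup_j\mathcal V_j$ is a Lie algebra. For $f\in C^\infty(\R^m)$, direct computation gives
\begin{equation}\label{br}
(\nabla f,0)\in\mathcal V\ \Longrightarrow\ (-\nabla^2f\,P,\nabla f)\in\mathcal V .
\end{equation}
For $e\in\operatorname{Ran}\sigma$, the space $\mathcal V$ therefore contains $(e,0)$, $(0,e)$ and $(\nabla\partial_e^lF,0)$ for all $l\ge1$.

\section{Stochastic Langevin equation}\label{S3}

Assumption \ref{A1} is in force from now on. Set
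\[
U(x)=\tfrac12|P|^2+F(Q),\qquad V(x)=U(x)+\tfrac{K+1}2|Q|^2 .
\]
The function $V$ is convex and $V(x)\ge|x|^2/2$.

\subsection{Exponential integrability}

\begin{lem}\label{Lexp}
The solution of \eqref{SDE} is global, and $\E\exp(\lambda\sup_{t\le T}V(X(t)))<\infty$ for some $\lambda>0$.
\end{lem}

\begin{proof}
Let $|\sigma|$ be the Frobenius norm. It\^o's formula gives
\begin{equation}\label{ito}
\mathrm dU(X)=\big(\tfrac12|\sigma|^2-v|P|^2\big)\ud t+\mathrm d\mathcal M,\qquad \mathrm d\langle\mathcal M\rangle\le|\sigma|^2|P|^2\ud t,
\end{equation}
with $\mathcal M$ a continuous local martingale. For $\lambda_0=2v/|\sigma|^2$, the supremum of $\mathcal M-\frac{\lambda_0}2\langle\mathcal M\rangle$ exceeds $R$ with probability at most $e^{-\lambda_0R}$. So $\sup_tU(X(t))$ has an exponential tail. Finally, $|Q(t)-Q(0)|^2\le2T^2\sup_sU(X(s))$.
\end{proof}

\subsection{Probability density function of the exact solution}
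Let $J_{r,t}$ be the propagator of $\dot z=\nabla A_0(X(t))z$, and put $\gamma(t)=\sum_{k=1}^d\int_0^tJ_{r,t}A_k(J_{r,t}A_k)^\top\ud r$. By Theorem \ref{Tstrong} below, $\gamma(T)$ is the Malliavin matrix of $X(T)$.

\begin{pro}\label{Pex}
{\rm(a)} If H\"ormander's condition holds at $X(0)$, then $(\det\gamma(T))^{-1}$ has moments of all orders.

{\rm(b)} If it fails and Assumption \ref{A2} holds, the law of $X(T)$ is singular.
\end{pro}

\begin{proof}
(a) Replace $F$ by a compactly supported potential that agrees with it on $\{|y-Q(0)|\le1\}$, and let $\tilde\gamma$ be the corresponding matrix. The drift now has bounded derivatives. By Kusuoka and Stroock \cite[Theorem 2.17 and Corollary 3.25]{KS}, $\|(\det\tilde\gamma(t))^{-1}\|_{L^s}\le C_st^{-\nu}$ for $t\le1$, with $\nu$ independent of $s$.

We have $\gamma(t)=\tilde\gamma(t)$ unless $t\sup|P|\ge1$, an event of probability at most $C_st^s$. Also $\gamma(T)\ge J_{t,T}\gamma(t)J_{t,T}^\top$ and $\det J_{t,T}=e^{-mv(T-t)}$. Thus
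\[
\PP(\det\gamma(T)\le\varepsilon)\le C_s\big(t^s+(\varepsilon t^{-\nu})^s\big).
\]
For small $\varepsilon$, take $t=\varepsilon^{1/(1+\nu)}$.

(b) The field $\tilde A_0=(-(I-\Pi)\nabla F(Q)-vP,P)$ is polynomial, and $\tilde A_0-A_0=\sum_{k\ge1}f_kA_k$ with smooth $f_k$. Since $[f_kA_k,B]=f_k[A_k,B]-(Bf_k)A_k$, the bracket families of $A_0$ and $\tilde A_0$ generate the same $C^\infty$-module. So H\"ormander's condition fails for $\tilde A_0$ as well.

Let $\mathfrak g$ be the Lie algebra generated by $\partial_t+\tilde A_0,A_1,\dots,A_d$ on $\R^{1+2m}$. As these fields are analytic, Nagano's theorem \cite{Nag} partitions $\R^{1+2m}$ into connected immersed submanifolds, or leaves, whose tangent spaces are spanned by $\mathfrak g$. The leaf $\mathcal S$ through $(0,X(0))$ has dimension at most $2m$.

Write $X=Y+u$, where $u$ is a continuous path in $E$ with $u(0)=0$ and $\dot Y=\tilde A_0(Y+u(t))$. By Taylor's formula, $\partial_t+\tilde A_0(\cdot+u(t))$ is a finite combination of elements of $\mathfrak g$ with coefficients continuous in time. By uniqueness for ordinary differential equations, the leaf containing $(t,Y(t))$ is locally constant in $t$, so it is $\mathcal S$. Translations by $E$ preserve leaves, hence $(T,X(T))\in\mathcal S$. The coordinate $t$ is a submersion on $\mathcal S$. Therefore $\mathcal S\cap\{t=T\}$ is an immersed manifold of dimension less than $2m$, and is Lebesgue null.
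\end{proof}

\section{Splitting AVF scheme}\label{S4}

Let $h_1=(K+1)^{-1/2}$. The matrices $F_1=\partial_{Q'}g$ and $F_2=\partial_Qg$ are symmetric and at least $-\frac K2I$. For $|h|\le h_1$ we thus have $I+\frac{h^2}2F_1\ge\frac34I$, and the equations
\[
Q'=Q+hP-\tfrac{h^2}2g(Q,Q'),\qquad\bar P=P-hg(Q,Q')
\]
define a smooth map $\Gamma_h(P,Q)=(\bar P,Q')$. From $Q'-Q=\frac h2(P+\bar P)$, the identity $g\cdot(Q'-Q)=F(Q')-F(Q)$ and the symmetry of $g$, we get
\begin{equation}\label{cons}
U\circ\Gamma_h=U,\qquad\Gamma_h^{-1}=\Gamma_{-h},\qquad|Q'-Q|\le|h|\sqrt{2U(P,Q)} .
\end{equation}
Put $\Phi_h(P,Q)=(e^{-vh}\bar P,Q')$. Then \eqref{AVF} reads $X_{n+1}=\Phi_h(X_n)+\xi_{n+1}$. The $\xi_n$ are independent centered Gaussian vectors in $E$, with covariance comparable to $hI_E$. By implicit differentiation, all derivatives of $\Phi_h^{\pm1}(x)$ in $(h,x)$ have polynomial growth in $x$, uniformly in $h$. In particular,
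\begin{equation}\label{tay}
\Phi_h(x)=x+hA_0(x)+h^2R_h(x),
\end{equation}
where $R_h$ and its derivatives have polynomial growth uniformly in $h$.

Until Section \ref{S7} we take $h=T/N\le h_1/2$. The letter $\cK$ denotes a nonnegative random variable whose moments are all bounded uniformly in $N$. It may change from line to line but does not depend on any time variable or time index.

\subsection{Exponential integrability}
Let $M$ be the larger of $\sup_{t\le T}V(X(t))$ and $\max_{n\le N}V(X_n)$. As in \cite{CHS}, energy conservation transfers exponential integrability to the scheme.

\begin{lem}\label{Lexp2}
For some $\lambda>0$, $\sup_N\E e^{\lambda M}<\infty$.
\end{lem}

\begin{proof}
On $[t_n,t_{n+1})$, solve $\mathrm dP=-vP\ud t+\sigma\ud W$, $\mathrm dQ=0$ starting from $\Gamma_h(X_n)$. The left limit at $t_{n+1}$ is $X_{n+1}$. By \eqref{cons}, the energy of this process is continuous and satisfies \eqref{ito}. Conclude as in Lemma \ref{Lexp}, using \eqref{cons} to bound $|Q_n-Q_0|$.
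\end{proof}

\subsection{Stability of the linearized scheme}
Let $\mathcal C$ be the random convex set $\{V\le M\}$.

\begin{lem}\label{Lstab}
We have $\|J_{r,t}\|\le\cK$. Moreover, consider any product of at most $N$ matrices, each of which is an average of matrices $\nabla\Phi_h(x)$ or $\nabla\Phi_h(x)^{-1}$ with $x\in\mathcal C$. Its norm is at most $\cK$.
\end{lem}

\begin{proof}
Define $\Lambda\ge1$ by $\Lambda^2=1+\sup\{\|\nabla^2F(y)\|:V(0,y)\le5M\}$. Assumption \ref{A1} gives $\Lambda\le\varepsilon M+C_\varepsilon$ for every $\varepsilon>0$. So $e^{C\Lambda}\le\cK$ for each $C$, by Lemma \ref{Lexp2}.

If $x\in\mathcal C$, then $V(\Gamma_hx)\le5M$ by \eqref{cons}, and convexity gives $\|F_1\|,\|F_2\|\le\Lambda^2/2$. The map $\nabla\Gamma_h(x)$ sends $(\dot P,\dot Q)$ to $(\dot P',\dot Q')$, where
\[
\dot Q'=\dot Q+\big(I+\tfrac{h^2}2F_1\big)^{-1}\big(h\dot P-\tfrac{h^2}2(F_1+F_2)\dot Q\big),\qquad\dot P'=\dot P-h(F_1\dot Q'+F_2\dot Q).
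\]
Use the norm $\max(|\dot P|,\Lambda|\dot Q|)$. For a unit vector we get $\Lambda|\dot Q'|\le(1+h\Lambda)^2$ and $|\dot P'|\le(1+h\Lambda)^3$. The same bounds hold for the inverse, since $\Gamma_h^{-1}=\Gamma_{-h}$. Hence $\nabla\Phi_h(x)^{\pm1}$ has norm at most $e^{h(3\Lambda+v)}$. Also $\nabla A_0(x)$ has norm at most $\Lambda+v$. Returning to the Euclidean norm costs a factor $C\Lambda$ once, so all the products and $J_{r,t}$ are bounded by $C\Lambda e^{T(3\Lambda+v)}$.
\end{proof}

\section{Strong convergence}\label{S5}

The next theorem extends the strong estimates of \cite{CHS} to Assumption \ref{A1}. A pathwise uniform bound of order one for a tamed scheme was obtained in \cite{DW}.

\begin{tho}\label{Tstrong}
We have $X(T),X_N\in\DD^\infty(\R^{2m})$, and for all $k$ and $p$,
\[
\Big\|\max_{n\le N}|X_n-X(t_n)|\Big\|_{L^p}+\|X_N-X(T)\|_{k,p}\le Ch .
\]
\end{tho}

\begin{proof}
\emph{Step 1: the solution.} For $t\in[t_n,t_{n+1}]$ we have $Q(t)-Q(t_n)=O(\cK h)$ and $P(t)-P(t_n)=\sigma(W_t-W_{t_n})+O(\cK h)$. Since $A_0$ is linear in $P$, \eqref{tay} gives
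\[
\Phi_h(X(t_n))+\xi_{n+1}-X(t_{n+1})=\eta_n+O(\cK h^2),\qquad\eta_n=\int_{t_n}^{t_{n+1}}\psi(t_{n+1}-t)\ud W_t,
\]
where $\psi(r)=((e^{-vr}-1+vr)\sigma,-r\sigma)=O(h)$. By Doob's inequality, $S_n=\sum_{j<n}\eta_j$ satisfies $\max_n|S_n|\le\cK h$.

Let $B_n$ be the average of $\nabla\Phi_h$ over the segment $[X(t_n),X_n]\subset\mathcal C$. Then $\|B_n-I\|\le\cK h$, and $e_n=X_n-X(t_n)-S_n$ satisfies
\[
e_{n+1}=B_ne_n+(B_n-I)S_n+O(\cK h^2)=B_ne_n+O(\cK h^2).
\]
Lemma \ref{Lstab} yields $\max_n|X_n-X(t_n)|\le\cK h$.

\emph{Step 2: the derivatives.} The vector $X_n$ is a smooth function of $\xi_1,\dots,\xi_n$ with derivatives of polynomial growth, so it lies in $\DD^\infty$. Let $\mathcal I$ be a finite list of pairs $(r_j,k_j)\in(0,T]\times\{1,\dots,d\}$, and let $Z_n^{\mathcal I}$ be the corresponding kernel of $D^{|\mathcal I|}X_n$. Put $r=\max_jr_j\in(t_{i-1},t_i]$. For $n\ge i$ the chain rule gives the first of the following equations, and the second defines $Z^{\mathcal I}(t)$ for $t\ge r$:
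\[
Z^{\mathcal I}_{n+1}=\sum_\pi\nabla^{|\pi|}\Phi_h(X_n)\big[Z_n^{\mathcal J}:\mathcal J\in\pi\big],\qquad
\dot Z^{\mathcal I}=\sum_\pi\nabla^{|\pi|}A_0(X)\big[Z^{\mathcal J}:\mathcal J\in\pi\big].
\]
The sums run over the partitions of $\mathcal I$. If $|\mathcal I|=1$, the initial values are $Z_i^{\mathcal I}=e^{-v(t_i-r)}A_{k_1}$ and $Z^{\mathcal I}(r)=A_{k_1}$. Otherwise both are zero.

Lemma \ref{Lstab} and induction on $|\mathcal I|$ give $|Z^{\mathcal I}_n|+|Z^{\mathcal I}(t)|+|\dot Z^{\mathcal I}(t)|\le\cK$. In particular $|Z_i^{\mathcal I}-Z^{\mathcal I}(t_i)|\le\cK h$. The derivatives of $A_0$ depend only on $Q$, which is $\cK$-Lipschitz in time. By \eqref{tay} and Step 1, the values $Z^{\mathcal I}(t_n)$, $n\ge i$, therefore satisfy the discrete recursion up to $O(\cK h^2)$.

Assume that $|Z_n^{\mathcal J}-Z^{\mathcal J}(t_n)|\le\cK h$ for shorter lists. Since $\nabla^l\Phi_h(X_n)=O(\cK h)$ for $l\ge2$, subtraction gives
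\[
Z^{\mathcal I}_{n+1}-Z^{\mathcal I}(t_{n+1})=\nabla\Phi_h(X_n)\big(Z^{\mathcal I}_n-Z^{\mathcal I}(t_n)\big)+O(\cK h^2).
\]
By Lemma \ref{Lstab} the same bound $\cK h$ holds for $\mathcal I$, uniformly in the $r_j$. Since $D^k$ is closed, $X(T)\in\DD^\infty$ with kernels $Z^{\mathcal I}(T)$, and the estimate follows.
\end{proof}

\section{Convergence in probability density function}\label{S6}

In this section Assumption \ref{A2} also holds.

\subsection{Reduction to a Nash system}
The map $\tilde g=(I-\Pi)g$ is polynomial. For $\theta=(h,\rho)\in\Theta:=(-h_1,h_1)\times(0,\infty)$ define
\[
\Psi_\theta(P,Q)=\big(\rho(P-h\tilde g(Q,Q')),Q'\big),\qquad Q'=Q+hP-\tfrac{h^2}2\tilde g(Q,Q').
\]
Here $\Pi Q'$ is explicit. The equation for $(I-\Pi)Q'$ has a symmetric Jacobian bounded below by $\frac34I$, so it has a unique solution. Thus $\Psi$ is a Nash map on $\Theta\times\R^{2m}$. Each $\Psi_\theta$ is a diffeomorphism, as in \eqref{cons}. We treat $\rho$ as a free parameter because $e^{-vh}$ is not semialgebraic, and we write $\theta(h)=(h,e^{-vh})$.

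For $y\in\R^{2m}$ and $u=(u_1,\dots,u_n)\in E^n$, put
\[
Y_0=y,\qquad Y_k=\Psi_\theta(Y_{k-1})+u_k,\qquad \mathcal D_n(\theta,y,u)=\det\big(\partial_uY_n\,(\partial_uY_n)^\top\big).
\]

\begin{lem}\label{Lred}
Fix $n\le N$. There are $y_h\in X(0)+E$, bounded in $h$, and an $E^n$-valued random vector $u$ such that
\begin{equation}\label{red}
c\,h^{2m}(1+|u|)^{-\nu}\,\mathcal D_n(\theta(h),y_h,u)\le\det\gamma_n\le C(1+|u|)^\nu\,\mathcal D_n(\theta(h),y_h,u),
\end{equation}
where $\gamma_n$ is the Malliavin matrix of $X_n$. For every $k$, the density of $u$ is at most $C_kh^{-\nu}(1+|u|)^{-k}$. The constants may depend on $n$.
\end{lem}

\begin{proof}
Let $\mathcal T_h(P,Q)=(P-\frac h2\Pi g(Q,Q'),Q)$, where $Q'$ is the position component of $\Phi_h(P,Q)$. Then $Q'$ is also the position component of $\Psi_{\theta(h)}(\mathcal T_h(P,Q))$. The inverse of $\mathcal T_h$ is $(\tilde P,Q)\mapsto(\tilde P+\frac h2\Pi g(Q,Q'),Q)$, with $Q'$ now computed from $\Psi_{\theta(h)}(\tilde P,Q)$. By Section \ref{S4} and (N2), the maps $\mathcal T_h^{\pm1}$ and $\Psi_{\theta(h)}$ and their derivatives have polynomial growth, uniformly in $h\le h_1/2$. Moreover,
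\[
\mathcal T_h(x)-x\in E,\qquad\Psi_{\theta(h)}(\mathcal T_hx)-\Phi_h(x)\in E .
\]

Set $y_h=\mathcal T_hX(0)$ and $Y_k=\mathcal T_hX_k$. Then $u_k=Y_k-\Psi_{\theta(h)}(Y_{k-1})$ lies in $E$. Conversely, $u$ determines $Y_k$, then $X_k$, then $\xi_k=X_k-\Phi_h(X_{k-1})\in E$. So $\xi\mapsto u$ is a diffeomorphism of $E^n$. This map, its inverse and their derivatives have polynomial growth, uniformly in $h$.

The density bound follows by a change of variables in the Gaussian density of $\xi$. For \eqref{red}, note that $\gamma_n$ is comparable as a quadratic form to $h\,\partial_\xi X_n(\partial_\xi X_n)^\top$, and that $\partial_\xi X_n=\nabla\mathcal T_h^{-1}(Y_n)\,\partial_uY_n\,\partial_\xi u$.
\end{proof}

\subsection{A small ball estimate}

\begin{pro}\label{Pball}
Suppose that $\mathcal D_{n_*}(\theta(h_*),y_*,\cdot)\not\equiv0$ for some $n_*$, some $h_*\in(0,h_1/2]$ and some $y_*\in X(0)+E$. Then there are integers $\ell,\kappa\ge1$ and $h_0\in(0,h_1/2]$ with the following property. For every $L\ge1$ there are $C,\nu$ such that
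\[
\Leb\big\{u\in E^{L\ell}:\ |u|\le R,\ \mathcal D_{L\ell}(\theta(h),X(0)+u_0,u)\le\varepsilon\big\}\le C(R/h)^\nu\varepsilon^{L/\kappa}
\]
for all $h\in(0,h_0]$, $R\ge1$, $\varepsilon>0$ and $u_0\in E$ with $|u_0|\le R$.
\end{pro}

The point is that $\ell$, $\kappa$ and $h_0$ do not depend on $L$.

\begin{proof}
\emph{Step 1: the degenerate set.} Let $\mathcal Z_n=\{(\theta,y):\mathcal D_n(\theta,y,\cdot)\equiv0\}$. Since $\Psi_\theta$ is a diffeomorphism, $\partial_uY_{n+1}$ has full rank whenever $\partial_uY_n$ does. So $\mathcal Z_{n+1}\subset\mathcal Z_n$. By (N1) there is $\ell$ such that $\mathcal Z_\ell=\mathcal Z:=\bigcap_n\mathcal Z_n$.

Fix $\theta$ and $e\in E$. Let $\mathcal Z^\theta$ be the section of $\mathcal Z$, and put $\Psi^e=\Psi_\theta+e$. If $\Psi^e(y)\notin\mathcal Z^\theta$, then $y\notin\mathcal Z^\theta$: take $u_1=e$ and vary the later inputs. Hence $\Psi^e(\mathcal Z^\theta)\subset\mathcal Z^\theta$.

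The sets $(\Psi^e)^k(\mathcal Z^\theta)$ thus decrease. They are zero sets of Nash functions, because $(\Psi^e)^{-1}$ is Nash. By (N1) they stabilize, and injectivity gives $\Psi^e(\mathcal Z^\theta)=\mathcal Z^\theta$. Therefore the \emph{complement} of $\mathcal Z^\theta$ is invariant under every $\Psi^e$. It is also invariant under translation by $e$, which equals $\Psi^e\circ(\Psi^0)^{-1}$.

\emph{Step 2: bounded order of vanishing.} The sets $\{(\theta,y,w):\partial_w^\mu\mathcal D_\ell=0\text{ for }|\mu|\le k\}$ decrease in $k$. By analyticity their intersection is $\mathcal Z\times E^\ell$. By (N1) there is $\kappa\ge1$ such that
\[
S(\theta,y,w):=\sum_{|\mu|\le\kappa}\big(\partial_w^\mu\mathcal D_\ell(\theta,y,w)\big)^2>0\qquad\text{for all }(\theta,y)\notin\mathcal Z,\ w\in E^\ell .
\]

\emph{Step 3: polynomial lower bounds.} By hypothesis and translation invariance, $X(0)\notin\mathcal Z^{\theta(h_*)}$. Choose $w_*$ such that the Nash function $f(\theta)=\mathcal D_\ell(\theta,X(0),w_*)$ is nonzero at $\theta(h_*)$. The function $h\mapsto f(\theta(h))$ is analytic on $(-h_1,h_1)$ and not identically zero. So there are $h_0$ and $\nu_0$ with $f(\theta(h))\ge h^{\nu_0}$ on $(0,h_0]$.

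Write $u=(w_1,\dots,w_L)$ with $w_j\in E^\ell$, and start from $Y_0=X(0)+u_0$. Put
\[
\mathcal D^{(j)}=\mathcal D_\ell(\theta,Y_{(j-1)\ell},w_j),\qquad S^{(j)}=S(\theta,Y_{(j-1)\ell},w_j).
\]
These functions do not depend on $w_{j+1},\dots,w_L$. If $f(\theta)\ne0$, Step 1 shows that no $Y_k$ lies in $\mathcal Z^\theta$, \emph{whatever the inputs}. Hence $1/S^{(j)}$ is continuous and semialgebraic on the closed set
\[
\big\{(\theta,z,u_0,u):\ \theta\in[0,h_1/2]\times[e^{-v},1],\ zf(\theta)=1\big\}.
\]
Apply (N2) with $\theta=\theta(h)$, for which $|z|\le h^{-\nu_0}$. For $|u_0|,|w_1|,\dots,|w_L|\le R+1$ we get $S^{(j)}\ge c(h/R)^\nu$.

On the same region, (N2) bounds by $CR^\nu$ both $|\det\nabla\Psi_\theta(Y_k)|^{-1}$ and the $w_j$-derivatives of $\mathcal D^{(j)}$ up to order $\kappa+1$. Lemma \ref{Lsub} now gives, uniformly in the earlier blocks,
\begin{equation}\label{block}
\Leb\{|w_j|\le R:\ \mathcal D^{(j)}\le\varepsilon\}\le C(R/h)^\nu\varepsilon^{1/\kappa}.
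\end{equation}

\emph{Step 4: the blocks multiply.} We have $\partial_{w_j}Y_{L\ell}=B_j\,\partial_{w_j}Y_{j\ell}$, where $B_j$ is a product of matrices $\nabla\Psi_\theta(Y_k)$. Keeping only this block in $\partial_uY_{L\ell}(\partial_uY_{L\ell})^\top$ gives
\[
\mathcal D_{L\ell}\ge(\det B_j)^2\,\mathcal D^{(j)}\ge cR^{-\nu}\mathcal D^{(j)}.
\]
So $\mathcal D_{L\ell}\le\varepsilon$ forces $\mathcal D^{(j)}\le CR^\nu\varepsilon$ for every $j$. Integrate successively in $w_L,\dots,w_1$, using \eqref{block} each time.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\gamma=\gamma(T)$. Theorem \ref{Tstrong} and Proposition \ref{Pex}(a) give, for every $k$,
\begin{equation}\label{rare}
\PP\big(\det\gamma_N<\tfrac12\det\gamma\big)\le\E\Big[\Big(\frac{2|\det\gamma_N-\det\gamma|}{\det\gamma}\Big)^k\Big]\le C_kh^k .
\end{equation}
In particular, $\det\gamma_N>0$ with positive probability for some $N$. By \eqref{red}, the hypothesis of Proposition \ref{Pball} holds.

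Let $s\ge1$, $L=\lceil5\kappa s\rceil$, $n=L\ell$ and $c_0=\max(6\kappa\ell,T/h_0)$. If $N\ge c_0s$, then $n\le N$ and $h\le h_0$. Since $L/\kappa>4s$, Proposition \ref{Pball} gives
\[
\int_{|u|\le R}\mathcal D_n(\theta(h),y_h,u)^{-4s}\ud u\le C(R/h)^\nu\qquad(R\ge1).
\]
Summing over dyadic $R$ with Lemma \ref{Lred}, we get $\E[(\det\gamma_n)^{-4s}]\le Ch^{-\nu}$.

Next, $\gamma_N\ge B\gamma_nB^\top$ with $B=\nabla\Phi_h(X_{N-1})\cdots\nabla\Phi_h(X_n)$, and $\|B^{-1}\|\le\cK$ by Lemma \ref{Lstab}. Hence $\E[(\det\gamma_N)^{-2s}]\le Ch^{-\nu}$. Splitting according to the event in \eqref{rare},
\[
\E\big[(\det\gamma_N)^{-s}\big]\le2^s\,\E\big[(\det\gamma)^{-s}\big]+(Ch^{-\nu})^{1/2}(C_kh^k)^{1/2}.
\]
Taking $k\ge\nu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (b) is Proposition \ref{Pex}(b). For (a), put $c_1=c_0c_2$. By Theorems \ref{Tstrong} and \ref{T2} and Proposition \ref{Pex}(a), Lemma \ref{Ldon} applies to
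\[
\mathcal F=\{X(T)\}\cup\{X_N:N\ge c_1(1+\beta)\}.
\]
Theorem \ref{Tstrong} bounds its right-hand side by $Ch$.
\end{proof}

\begin{cor}\label{Cden}
In the setting of Theorem \ref{T2} there is $c_3$ such that, for $N\ge c_3(1+k)$, the vector $X_N$ has a density $p_T^N\in C^k$. If $p_T$ is the density of $X(T)$, then for every $l$,
\[
\sup_{y}\,(1+|y|)^l\,\big|\partial^\mu p_T^N(y)-\partial^\mu p_T(y)\big|\le Ch,\qquad|\mu|\le k .
\]
\end{cor}

\begin{proof}
Take $\beta=k+1$ and a monomial $\pi$. By \eqref{don}, pairing $(1-\Delta)^{\beta/2}\delta_y\circ H$ with $\pi(H)$ gives the value at $y$ of $(1-\Delta)^{\beta/2}(\pi\cdot\operatorname{Law}H)$. Also $\|\pi(X_N)-\pi(X(T))\|_{\alpha,q}\le Ch$ by Theorem \ref{Tstrong}. Since $(1-\Delta)^{-\beta/2}$ maps $L^\infty$ into $C_b^k$, Theorem \ref{T1} gives $\|\pi\cdot(p_T^N-p_T)\|_{C_b^k}\le Ch$ for every $\pi$.
\end{proof}

\section{Examples and counterexamples}\label{S7}

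\subsection{Examples}
The second test equation of \cite{CHS} has $F=Q_1^8+Q_2^2+2Q_1Q_2$, and the range of $\sigma$ is spanned by $e=(1,1)$. Since $\nabla\partial_e^7F=(8!,0)$, \eqref{br} gives H\"ormander's condition everywhere, and Theorem \ref{T1}(a) applies.

It also applies to the chain $F=\sum_iu(Q_i)+\sum_iw(Q_{i+1}-Q_i)$ driven by $\sigma=e_1$, where $u,w$ are nonconstant polynomials bounded below. Indeed, $\nabla\partial_{Q_i}^{\deg w-1}F$ has a nonzero constant component along $e_{i+1}$ and none beyond it. By induction, the $C^\infty$-module generated by $\mathcal V$ contains all coordinate fields.

The order one cannot be improved. For $F=0$, $\sigma=I$ and $P(0)\ne0$,
\[
\E Q_N-\E Q(T)=\tfrac h2(1-e^{-vT})P(0)+O(h^2).
\]
By Corollary \ref{Cden} and dominated convergence, $\|p^N_T-p_T\|_\infty$ is not $o(h)$.

From now on $m=2$, $d=1$, $\sigma=e_1$, $Q=(a,b)$ and $P=(P^a,P^b)$. We regard each $\xi_n$ as a real number. The potentials are convex, so the scheme is defined for all $N$, and constants may depend on $N$.

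\begin{pro}\label{sharp}
Let $F=|Q|^4$, $P(0)=0$ and $Q(0)=(0,1)$. H\"ormander's condition holds at $X(0)$, but $\E[(\det\gamma_N)^{-N/2}]=\infty$ for every $N$. If $\beta$ is an even integer and $(1-\Delta)^{\beta/2}\delta_y\circ X_N$ is well defined in $\DD^{-\beta-6,p}$, then $N\ge\beta-6$.
\end{pro}

\begin{proof}
The bracket condition follows from \eqref{br}, because $\nabla\partial_a^2F=(0,8)$ at $Q(0)$. By reflection symmetry, $b_N$ is an even function of $\xi\in\R^N$. So the smooth nonnegative function $\det\gamma_N$ vanishes at $\xi=0$ and is $O(|\xi|^2)$ there. This proves the claim about the moment.

Let $G=\chi(\xi/\varepsilon)$, with $\chi\ge0$ a bump function and $\varepsilon\le1$. Then $\|G\|_{\beta+6,q}\le C\varepsilon^{-\beta-6}$. The measure $\mu_\varepsilon(\mathrm dy)=\E[G;X_N\in\mathrm dy]$ has mass at least $c\varepsilon^N$. It is supported in a fixed ball, and in a slab of width $C\varepsilon^2$ in the variable $b$.

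The hypothesis gives $\|(1-\Delta)^{\beta/2}\mu_\varepsilon\|_\infty\le C\varepsilon^{-\beta-6}$. As this operator is local, $\|\partial_b^\beta\mu_\varepsilon\|_{L^2}\le C\varepsilon^{-\beta-6}$. Applying Poincar\'e's inequality $\beta$ times gives $c\varepsilon^N\le\|\mu_\varepsilon\|_{L^2}\le C\varepsilon^{\beta-6}$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
The case $N=1$ is trivial, so let $N\ge2$. Our potentials are convex, have bounded Hessian and satisfy $\nabla F(0)=0$. Then $Q_1=0$ and $P_1^b=0$, where subscripts again denote time steps. The vector $\mathbf a=(a_2,\dots,a_N)$ determines $(b_n,P_n^b)$ through the recursion
\begin{equation}\label{rec}
b_{n+1}=b_n+hP_n^b-\tfrac{h^2}2g_n,\qquad P^b_{n+1}=e^{-vh}(P^b_n-hg_n),
\end{equation}
where $g_n$ is the average of $\partial_bF$ over $[Q_n,Q_{n+1}]$. This recursion is uniquely solvable and Lipschitz stable, since $\partial_b^2F\ge0$ and $\nabla^2F$ is bounded.

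The $a$-components of \eqref{AVF} then determine $P^a_n$ and $\xi_n$ for $n<N$. So $(\xi_1,\dots,\xi_{N-1})\mapsto\mathbf a$ is a bi-Lipschitz bijection of $\R^{N-1}$. Consequently $\mathbf a$ has a density bounded below by $ce^{-C|\mathbf a|^2}$ and is independent of $\xi_N$. Also $|X_N|\le C(1+|\mathbf a|)$ when $|\xi_N|\le1$. If $X_N$ had a density in $L^r$, then for all Borel sets $B$,
\begin{equation}\label{hol}
\PP(X_N\in B)\le C\Leb(B)^{1-1/r}.
\end{equation}

\medskip\noindent\emph{Proof of {\rm(a)}.} Let $F=\frac12|Q|^2+\varphi(a-b)$, with $\varphi''(s)=e^{-s^4}$ and $\varphi(0)=\varphi'(0)=0$. The vectors $e_1$ and $\nabla\partial_aF=(1+\varphi'',-\varphi'')$ are independent everywhere, so \eqref{br} gives H\"ormander's condition.

Here $g_n=\frac12(b_n+b_{n+1})-\bar\varphi_n$, where $\bar\varphi_n$ is an average of the bounded function $\varphi'$. Thus $(b_n,P^b_n)$ is a linear function of the $\bar\varphi_j$, and is bounded uniformly in $\mathbf a$.

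If $\mathbf a\in[R,R+1]^{N-1}$, then $\bar\varphi_n=\varphi'(\infty)+O(e^{-R^3})$ for $n\ge2$. So $(b_N,P_N^b)$ lies within $Ce^{-R^3}$ of a fixed segment, parametrized by $\bar\varphi_1$. With probability at least $ce^{-CR^2}$, the vector $X_N$ therefore lies in a set of measure at most $CR^2e^{-R^3}$. This contradicts \eqref{hol} as $R\to\infty$.

\medskip\noindent\emph{Proof of {\rm(b)}.} A periodic term will provide the brackets. Along the long segments of certain discrete trajectories this term nearly averages out, and a small correction cancels what remains to high order.

\emph{Step 1: the form of $F$.} Let $\Xi(Q)=\sum_{i=1}^3\cos(\omega_i\cdot Q)$ with $\omega_i=(i,1)$. Take $\zeta\in C_c^\infty((1,4))$ with $\zeta=1$ on $[2,3]$, and $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$. Put
\[
\hat F(a,b)=-\varepsilon\,(a\zeta(a))'\,b\chi(b),
\]
with $\varepsilon\in(0,1)$ so small that $\varepsilon\|\nabla^2\Xi\|_\infty+\|\nabla^2\hat F\|_\infty\le\frac14$. We shall take
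\[
F=\tfrac12|Q|^2+\varepsilon\Xi+\sum_{j\ge1}\big(R_j^2\hat F(Q/R_j)+G_j\big).
\]
Here $R_{j+1}>4R_j$, each $G_j$ is compactly supported in $\{R_j<a<4R_j\}$, and $\|G_j\|_{C^{j+9}}\le\eta$ for a small fixed $\eta$.

The summands have disjoint supports. So all derivatives of $F$ of order at least two are bounded, $\nabla^2F\ge\frac12I$, and $\nabla F(0)=0$. If $R_1\ge1/\eta$, the derivatives of the sum of orders $3$ to $9$ are $O(\eta)$.

\emph{Step 2: the uniform H\"ormander condition.} For $\lambda\in\R^6$ put $f_\lambda=\sum_{l=2}^7\lambda_l\partial_a^lF$. By a Vandermonde determinant, the functions $\partial_a^l\Xi$, $2\le l\le7$, span the same space as the six functions $\cos(\omega_i\cdot Q)$ and $\sin(\omega_i\cdot Q)$. The $\omega_i$ span $\R^2$, and the $\omega_i\omega_i^\top$ span the space $\mathrm{Sym}_2$ of symmetric matrices.

Without the sum over $j$, the map $\lambda\mapsto(\nabla f_\lambda(Q),\nabla^2f_\lambda(Q))$ is therefore onto $\R^2\times\mathrm{Sym}_2$. By periodicity it has a right inverse bounded uniformly in $Q$. This persists for $F$ if $\eta$ is small.

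For any $Q$ and any unit vector $e$, choose a bounded $\lambda$ with $\nabla f_\lambda(Q)=e$ and $\nabla^2f_\lambda(Q)=0$. By \eqref{br}, the vectors $(e,0)$ and $(0,e)$ are at every point combinations of finitely many fixed brackets with bounded coefficients. This is the uniform condition.

\emph{Step 3: a reference trajectory.} Enumerate all pairs $(N,k)$ with $N\ge2$ and $k\ge1$, and treat the $j$th pair at stage $j$. Write $R=R_j$, to be chosen large.

Let $(\hat b_n,\hat P_n^b)$ solve \eqref{rec} with $g_n=\frac12(\hat b_n+\hat b_{n+1})-\varepsilon$ and zero data at $n=1$. Then
\[
(1+h^2/4)(\hat b_{n+1}-\hat b_n)=h\hat P^b_n+\tfrac{h^2}2(\varepsilon-\hat b_n).
\]
Induction gives $0\le\hat P^b_n\le\varepsilon t_{n-1}$, $\hat b_n\le\varepsilon t_{n-1}^2/2$ and $\hat b_{n+1}>\hat b_n$. Put $\hat a_1=0$ and fix $2<\hat a_2<\dots<\hat a_N<3$. For $1\le n<N$ and $|z|,|z'|\le1$, consider the segment
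\[
q_n(\tau;z,z')=(1-\tau)\,(R\hat a_n+z,R\hat b_n)+\tau\,(R\hat a_{n+1}+z',R\hat b_{n+1}),\qquad0\le\tau\le1 .
\]
For large $R$, the average of $\partial_b[R^2\hat F(\cdot/R)]$ over this segment is exactly $-\varepsilon R$, provided $z=0$ when $n=1$. Later stages vanish on all these segments.

Let $\mathcal A_n(z,z')$ be the average over the segment of the $b$-derivative of $\varepsilon\Xi$ plus the earlier stages. Every derivative of $\mathcal A_n$ at $(0,0)$, including $\mathcal A_n(0,0)$, is $O(1/R)$. For the earlier stages this holds because they have fixed compact support. For $\Xi$ it follows by one integration by parts, since $\omega_i\cdot\partial_\tau q_n\ge cR$.

\emph{Step 4: the correction.} Fix $n$ and use the affine coordinates $(\tau,s)$ given by $Q=q_n(\tau;0,0)+se_1$. In these coordinates the segment is $s=(1-\tau)z+\tau z'$, and
\[
\partial_b=\frac1{R(\hat b_{n+1}-\hat b_n)}\,\partial_\tau-\mu\,\partial_s,\qquad\mu=\frac{\hat a_{n+1}-\hat a_n}{\hat b_{n+1}-\hat b_n}>0 .
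\]
Fix a nonzero $\vartheta\ge0$ in $C_c^\infty((\frac12,1))$, and set
\[
G_{j,n}=\chi(s)\vartheta(\tau)\sum_{i=0}^kw_i(\tau)s^{i+1},
\]
with $w_i$ a polynomial of degree at most $i$. The average of $\partial_bG_{j,n}$ over the segment is a polynomial in $(z,z')$. Its part of degree at most $k$ equals
\[
-\mu\sum_{i=0}^k(i+1)\int_0^1\vartheta(\tau)w_i(\tau)\big((1-\tau)z+\tau z'\big)^i\ud\tau+O(|w|/R).
\]
The leading term is a linear bijection from the families $(w_i)$ onto the polynomials of degree at most $k$. Indeed, the functions $\tau^l(1-\tau)^{i-l}$ form a basis of the polynomials of degree at most $i$, and $\vartheta$ defines an inner product on that space. For large $R$ we can therefore choose $w=O(1/R)$ so that the average of $\partial_bG_{j,n}$ is $-\mathcal A_n(z,z')+O((|z|+|z'|)^{k+1})$.

The gradients of $\tau$ and $s$ stay bounded as $R\to\infty$, so $G_{j,n}$ is $O(1/R)$ in every $C^l$ norm. For large $R$ its support lies in $\{R<a<4R\}$ and misses the segments with other indices $n$. Put $G_j=\sum_nG_{j,n}$, and fix $R$ large enough for the requirements of Step 1.

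\emph{Step 5: conclusion.} Let $a_n=R\hat a_n+z_n$ for $2\le n\le N$. By Steps 3 and 4, the values $R(\hat b_n,\hat P^b_n)$ satisfy \eqref{rec} up to an error $O(|z|^{k+1})$. By stability, $b_N=R\hat b_N+O(|z|^{k+1})$.

The event $\{|z|\le\delta,\ |\xi_N|\le1\}$ has probability at least $c\delta^{N-1}$. On this event $X_N$ lies in a set of measure at most $C\delta^{k+1}$. Letting $\delta\to0$ in \eqref{hol} gives $N-1\ge(k+1)(1-1/r)$. Since this holds for every $k$, we have a contradiction. \qed

\end{document}
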